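\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.6cm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Uniqueness of the Lorentzian helicoid]{Uniqueness of the Lorentzian helicoid among maximal surfaces with folded boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

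\begin{abstract}
Fern\'andez and L\'opez characterized the Lorentzian helicoid and Enneper's surface among properly embedded maximal surfaces in the Lorentz-Minkowski space that fold along a connected lightlike boundary. For the helicoid they needed a hypothesis on the behavior at infinity, and they left open whether it can be removed. We remove it. We also show that embeddedness is needed only outside a compact set, and that for simply connected surfaces properness can be replaced by completeness of the dual minimal surface.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $X\colon M\to\LL^3$ be a maximal surface in the Lorentz-Minkowski space $\LL^3=(\C\times\R,\,|dz|^2-dt^2)$, and suppose that $\partial M$ consists of folding singular points. Thus $X(\partial M)$ is a null curve, and the harmonic extension of $X$ beyond $\partial M$ retraces the same image. We then say that $X$ has \emph{folded boundary} (see Definition \ref{def:fold}). Two examples, which go back to Kobayashi \cite{K}, are defined on the closure of the upper half-plane $\HH=\{w=s+iv\mid v>0\}$:
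\[
\mathcal H(w)=(e^{is}\cosh v,\ s),\qquad
\mathcal E(w)=\Big(\tfrac13(w+i)^3+\tfrac13(\overline w+i)^3,\ \tfrac23\Re(w^3+3w)\Big).
\]
They are called the \emph{Lorentzian helicoid} and the \emph{Lorentzian Enneper surface}, and both are properly embedded \cite[Section 3]{FL}. We call $X$ \emph{weakly complete} if the metric of its dual minimal surface is complete (see Section \ref{sec:dual}). Our main result is the following.

\begin{theorem}\label{thm:1}
Let $X\colon M\to\LL^3$ be a maximal surface with connected folded boundary. Assume one of the following conditions.
\begin{itemize}
\item[(i)] $X$ is proper.
\item[(ii)] $X$ is weakly complete and $M$ is simply connected.
\end{itemize}
If $X$ is injective outside a compact subset of $M$, then it coincides with $\mathcal H$ or $\mathcal E$, up to a reparametrization and a similarity of $\LL^3$.
\end{theorem}

\noindent
Here a similarity is an isometry composed with a homothety. In case (i), nothing is assumed about the topology of $M$ or its behavior at infinity.

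The \emph{rotation number} of $X$ is the total turning of the projection of $X(\partial M)$ to $\C$. It is finite for $\mathcal E$ and infinite for $\mathcal H$, so we obtain the next statement.

\begin{corollary}\label{cor:FL}
Up to similarity, the Lorentzian helicoid is the only properly embedded maximal surface with connected folded boundary of infinite rotation number.
\end{corollary}

The second consequence concerns properness.

\begin{corollary}\label{cor:proper}
An injective, weakly complete, simply connected maximal surface with connected folded boundary is proper.
\end{corollary}

In the Euclidean space, Meeks and Rosenberg \cite{MR} proved that the plane and the helicoid are the only properly embedded simply connected minimal surfaces, and Colding and Minicozzi \cite{CM2} showed that completeness suffices in place of properness. The Lorentzian problem was taken up by Fern\'andez and L\'opez, who use the name \emph{$^*$maximal surfaces} for maximal surfaces with folded boundary. Their results are the closest to ours.

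\begin{fact}[{\cite[Theorems I and II]{FL}}]\label{fact:FL}
Let $X$ be a properly embedded maximal surface with connected folded boundary. If its rotation number is finite, then $X$ is the Lorentzian Enneper surface. If its rotation number is infinite, and $\LL^3\setminus X(M)$ contains a proper arc lying in a closed wedge foliated by spacelike half-planes, then $X$ is the Lorentzian helicoid.
\end{fact}

\noindent
The hypothesis on the arc is what controls the blow-downs of the surface in \cite{FL}. Without it, the sheets could a priori approach a light cone, where the maximal surface equation degenerates. Whether the hypothesis can be dropped is posed as an open problem in the introduction of \cite{FL}, and Corollary \ref{cor:FL} answers it. Our proof does not use Fact \ref{fact:FL}.

We write maximal surfaces in the form used by Akamine and Fujino \cite{AF}. They showed that one harmonic mapping $f=h+\overline g$ parametrizes both a maximal surface and its dual in the sense of Calabi \cite{C}. They used this to transfer boundary behavior between the two surfaces and their conjugates, with folds appearing as one of four corresponding reflection symmetries. In our setting the metric of $X$ degenerates, whereas that of the dual is comparable to the flat metric $|dh|^2$. In Section \ref{sec:3} we describe this flat geometry and, by reflection in the fold, encode $X$ in one entire function $E$. In Section \ref{sec:4} we prove a Lorentz invariant Harnack inequality for consecutive sheets. It rules out degeneration to a light cone, and shows that some time coordinate is the real part of a polynomial. The remaining surfaces are explicit and are examined in Section \ref{sec:5}.

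Two ideas in Section \ref{sec:4} come from the work of Colding and Minicozzi \cite{CM1} on multi-valued minimal graphs. These are the control of the separation of sheets by a Harnack inequality, and the recovery of the slope from the separation by a Cauchy integral over a slit annulus. The rescaling in Lemma \ref{lem:harnack} is of the type introduced by Zalcman \cite{Z}.

\section{Preliminaries}\label{sec:2}

We write $\D$ for the unit disk and $d$ for its hyperbolic distance, so that $d(0,a)=\log\frac{1+|a|}{1-|a|}$. The letter $C$ denotes positive constants which may change from line to line.

\subsection{Folded boundaries and harmonic mappings}

\begin{definition}\label{def:fold}
Let $M$ be a connected Riemann surface with non-empty boundary. A smooth map $X=(f,t)\colon M\to\LL^3$ is a \emph{maximal surface with folded boundary} if it is a conformal harmonic spacelike immersion in the interior, and if
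\[
X_v=0,\qquad X_s\neq0\qquad\text{on }\{v=0\}
\]
in each boundary chart $w=s+iv$, $v\ge0$.
\end{definition}

Such a map extends to an even harmonic map on the double of $M$. This is the class of \cite[Section 2]{FL}. From now on $\partial M$ is assumed to be connected.

Locally we write $f=h+\overline g$ and $t=2\Re T$ with holomorphic functions $h,g,T$, whose differentials are globally defined. Conformality means $dh\,dg=dT^2$, and the induced metric is $(|dh|-|dg|)^2$. Conjugating the complex structure if necessary, we have $|dg|<|dh|$ in the interior. In a boundary chart, Definition \ref{def:fold} says that $g'=\overline{h'}\ne0$ and that $T'$ is real along $v=0$. Changing the sign of $t$ if necessary, we may assume $T'>0$ there. Hence $dh$ has no zeros, and the Gauss map $G=dT/dh$ satisfies
\begin{equation}\label{eq:W}
dT=G\,dh,\qquad dg=G^2dh,\qquad |G|<1\ \text{ in }M\setminus\partial M.
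\end{equation}
Along the positively oriented boundary we have
\begin{equation}\label{eq:bdry}
df=2\,dh,\qquad dT=|dh|,\qquad G=|h'|/h'.
\end{equation}
In particular $t$ is strictly monotone on $\partial M$, so $\partial M$ is homeomorphic to $\R$. Hopf's lemma for $\log|G|$ gives
\begin{equation}\label{eq:concave}
\Im\frac{h''}{h'}=\partial_s\arg h'=-\partial_s\arg G=\partial_v\log|G|<0\qquad\text{on }\partial M.
\end{equation}
Thus $\partial M$ is strictly concave for the flat metric $|dh|^2$. The rotation number is the total variation of $\arg h'$, or equivalently of $\arg G$, along $\partial M$.

\subsection{Duality and completeness}\label{sec:dual}
As in \cite[Sections 2.2 and 4.2]{AF}, the same harmonic mapping $f$ defines, locally, the \emph{dual} minimal surface $(f,-2\Im T)$ in the Euclidean space. The fold of $X$ corresponds to a horizontal geodesic on the dual, and to a vertical line on the conjugate of the dual. The metric of the dual is $(|dh|+|dg|)^2$. It is defined on all of $M$ and does not degenerate on $\partial M$. Following \cite{UY}, we say that $X$ is \emph{weakly complete} if this metric is complete. By \eqref{eq:W}, this is equivalent to the completeness of $|dh|^2$.

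\subsection{Lorentz boosts}\label{sec:boost}
We identify $Z=(h,T,g)\in\C^3$ with the matrix $\left(\begin{smallmatrix}h&T\\T&g\end{smallmatrix}\right)$, and denote its Hilbert--Schmidt norm by $\|Z\|$. For $a\in\D$ put
\[
B_a=\frac1{\sqrt{1-|a|^2}}\begin{pmatrix}1&-\overline a\\-a&1\end{pmatrix},\qquad
Z_a=(h_a,T_a,g_a)=B_aZB_a^{\top},\qquad \|Z\|_a=\|Z_a\|.
\]
Then $X_a=(f_a,t_a)=(h_a+\overline{g_a},\,2\Re T_a)$ is the image of $X$ under the Lorentz boost
\[
(z,t)\mapsto\frac{1}{1-|a|^2}\Big(z+\overline a^2\,\overline z-2\overline a\,t,\ (1+|a|^2)t-2\Re(az)\Big).
\]
Its Gauss map is $u=(G-a)/(1-\overline aG)$, and
\begin{equation}\label{eq:boost}
dZ_a=\frac{1-|a|^2}{(1+\overline au)^2}\,(1,u,u^2)\,dh.
\end{equation}
Since $B_aB_b^{-1}\in SU(1,1)$ has operator norm $e^{d(a,b)/2}$, we have
\begin{equation}\label{eq:norms}
\|Z\|_a\le e^{d(a,b)}\|Z\|_b\qquad(a,b\in\D).
\end{equation}

\section{Flat geometry of the harmonic mapping}\label{sec:3}

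No injectivity is assumed in this section.

\subsection{Normal coordinates}
By a \emph{chord} of a flat surface we mean a non-trivial geodesic segment which meets the boundary exactly at its endpoints.

\begin{lemma}\label{lem:normal}
Let $M$ be a complete flat surface with connected strictly concave boundary and without chords. Then the normal exponential map $\partial M\times[0,\infty)\to M$ is a diffeomorphism.
\end{lemma}

\begin{proof}
Normal geodesics do not return to $\partial M$, so they are defined for all time. The pulled-back metric is $(1+k\rho)^2dl^2+d\rho^2$, where $l$ is the arclength and $k>0$ is the absolute curvature of $\partial M$. This metric is complete. Our map is a local isometry which preserves the boundary and the interior, so it is a covering. Each point of $\partial M$ has exactly one preimage.
\end{proof}

\begin{proposition}\label{prop:proper}
Condition {\rm(i)} of Theorem \ref{thm:1} implies condition {\rm(ii)}.
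\end{proposition}

\begin{proof}
We have $|dt|\le|df|\le2|dh|$. Since $X$ is proper, every divergent path has infinite length for $|df|$, and hence for $|dh|$. So $X$ is weakly complete.

In a boundary chart, $f$ is an analytic function of $(s,v^2)$. Its partial derivatives in these variables are $2h'$ and $-h''$ along $v=0$. By \eqref{eq:concave}, the metric $|df|^2$ therefore makes $M$ a flat surface with strictly concave boundary, and we have seen that it is complete.

Suppose that a chord joins $q_1$ and $q_2$. It is mapped by $f$ onto a straight segment, and its interior is spacelike. Hence $|t(q_1)-t(q_2)|<|f(q_1)-f(q_2)|$. On the other hand, integrating \eqref{eq:bdry} along $\partial M$ gives $|t(q_1)-t(q_2)|\ge|f(q_1)-f(q_2)|$. Thus there are no chords, and $M$ is simply connected by Lemma \ref{lem:normal}.
\end{proof}

\emph{For the rest of the paper we assume condition {\rm(ii)}, and we equip $M$ with the metric $|dh|^2$.} The functions $h,T,g$ are now single-valued. There are no chords for this metric either. Indeed, a chord is embedded because $h$ maps it onto a segment, and it would bound a disk together with an arc of $\partial M$. The boundary of this disk would have negative total geodesic curvature and two exterior angles of at most $\pi$, contrary to the Gauss--Bonnet formula.

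We parametrize $\partial M$ by the angle $\theta=\arg h'+\pi/2$ of its inner normal. This angle ranges over an open interval $I$, whose length is the rotation number. Let $q_\theta\in\partial M$ be the corresponding point and put $\gamma(\theta)=h(q_\theta)$. Then $\gamma'(\theta)=ir(\theta)e^{i\theta}$ with $r>0$. Lemma \ref{lem:normal} gives global coordinates $(\theta,\rho)\in I\times[0,\infty)$ on $M$, in which
\begin{equation}\label{eq:normal}
h=\gamma(\theta)+\rho e^{i\theta},\qquad dh=e^{i\theta}\big(d\rho+i(\rho+r)\,d\theta\big).
\end{equation}

Since there are no chords, the exponential map at $q_\theta$ defines a holomorphic map
\[
\iota_\theta\colon H_\theta=\{z\in\C\mid\Re\big((z-\gamma(\theta))e^{-i\theta}\big)>0\}\to M\setminus\partial M,\qquad h\circ\iota_\theta={\rm id}.
\]
It has the following two properties.
\begin{itemize}
\item[(a)] For fixed $z$, the point $\iota_\theta(z)$ is constant on every interval of $\theta$ on which $z\in H_\theta$.
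\item[(b)] The first coordinate of $\iota_\theta(z)$ differs from $\theta$ by less than $\pi/2$.
\end{itemize}
Property (a) holds because $\iota_\theta(z)$ moves continuously in the discrete set $h^{-1}(z)$. For (b), note that along a geodesic with $dh=e^{i\alpha}dl$ we have $d\theta/dl=\sin(\alpha-\theta)/(\rho+r)$. So the first coordinate moves toward $\alpha$ and never passes it.

We can now introduce logarithmic coordinates. For $\sigma=x+iy$ with $y\in I$ and $e^x>|\gamma(y)|$, put
\begin{equation}\label{eq:Phi}
\Phi(\sigma)=\iota_y(e^\sigma).
\end{equation}
Then $h\circ\Phi=e^\sigma$. The map $\Phi$ is holomorphic by (a), and injective by (b).

\subsection{Conformal type and reflection}
For an entire function $E$ we write $E^*(w)=\overline{E(\overline w)}$.

\begin{theorem}\label{thm:E}
We can identify $M$ conformally with $\overline\HH$ in such a way that the following statements hold.
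\begin{itemize}
\item[(i)] $\Im(h''/h')<0$ on $\overline\HH$.
\item[(ii)] There is an entire function $E$, without zeros in $\overline\HH$, such that $h'=E^2$, $T'=EE^*$ and $g'=(E^*)^2$.
\item[(iii)] The normal coordinates of $w\in\overline\HH$ satisfy $|\theta|+\log^+\rho\le C(1+|w|)^3$.
\end{itemize}
\end{theorem}

\noindent
In the terminology of \cite{dB}, statements (i) and (ii) place $E$ in the P\'olya class.

\begin{proof}
Let $J=[\theta_1,\theta_2]\subset I$, where the length $|J|$ is not a multiple of $\pi$. Let $M_J\subset M\setminus\partial M$ be the simply connected domain obtained from $\{\theta\in J,\ \rho>0\}$ by attaching, along its two normal rays, the outer quarter-planes of $\iota_{\theta_1}(H_{\theta_1})$ and $\iota_{\theta_2}(H_{\theta_2})$. Its boundary is a $C^1$ curve with monotone tangent angle, made of an arc of $\partial M$ and two tangent rays. Let $F_J\colon\HH\to M_J$ be a conformal map which sends $\infty$ to the end of $M_J$, and put $h_J=h\circ F_J$.

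The lines containing the images under $h$ of the two rays meet at a point $z_0$. Outside a compact set, $M_J$ is a sector of angle $\omega=\pi+|J|$ about $z_0$. By Schwarz reflection, $(h_J-z_0)^{\pi/\omega}$ extends meromorphically to $w=\infty$ with a simple pole. Hence $\arg h_J'$ is bounded near $\infty$. At finite boundary points $\arg h_J'$ is continuous and equals the tangent angle, by Lindel\"of's theorem on conformal maps onto domains with $C^1$ boundary \cite[Theorem 3.2]{P}, applied locally. So $\arg h_J'$ is the Poisson integral of a non-increasing function, and $\Im(h_J''/h_J')\le0$.

The interior of $M$ carries the bounded non-constant function $G$, so it is conformally a disk. The domains $M_J$ exhaust it as $J$ increases to $I$. If $F_J(i)$ is a fixed point of $M$, then a subsequence of $F_J$ converges to a conformal map from $\HH$ onto the interior of $M$. In the resulting coordinate $w$ we have $\Im(h''/h')\le0$. By reflection, $w$ extends to $\partial M$ and maps it onto an open arc of $\R\cup\{\infty\}$.

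Now $\partial_v\log|h'|=-\Im(h''/h')\ge0$. So for each $s\in\R$ the segment from $s+i$ down to $s$ has finite length. By completeness it ends at a point of $\partial M$. Hence the arc contains $\R$, and it equals $\R$ because $\partial M$ is not compact. Thus $M=\overline\HH$, and (i) follows from \eqref{eq:concave} and the maximum principle.

Put $E=\sqrt{h'}$. By \eqref{eq:bdry}, $GE=\overline E$ on $\R$. Therefore $E$ extends to an entire function with $E^*=GE$ on $\overline\HH$. This proves (ii).

To prove (iii), put $\kappa=h''/h'$. Since $\Im\kappa<0$, the Schwarz lemma gives $|\kappa(w)|\le C(1+|w|^2)/v$. Hence $|\log h'|\le C(1+|w|)^3$ for $v\ge1$. For $0\le v\le1$ we have $|h'(s+iv)|\le|h'(s+i)|$, and Poisson's inequality gives
\[
\int_{\R}\frac{|\Im\kappa(s+iv)|}{1+s^2}\,ds\le\pi\,|\Im\kappa(i+iv)|\le C.
\]
So $|\arg h'(s+iv)|\le C(1+s^2)$ in this strip. Altogether
\[
|\arg h'|+\log^+|h'|\le C(1+|w|)^3\qquad\text{on }\overline\HH.
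\]
The coordinate $\rho$ is the distance to $\partial M$, so $\rho\le v|h'(w)|$. Finally, along a normal ray the angle $\beta=\theta-\arg h'$ starts at $\pi/2$ and satisfies
\[
\frac{d\beta}{d\rho}=-\frac{\Im(\kappa e^{i\beta})}{|h'|}.
\]
The right-hand side is positive at $\beta=0$ and negative at $\beta=\pi$. Hence $0<\beta<\pi$ everywhere, and (iii) follows.
\end{proof}

The boost of Section \ref{sec:boost} replaces $E$ by $(E-\overline aE^*)/\sqrt{1-|a|^2}$. In particular, the representation in (ii) is preserved.

\section{Separation of sheets and growth at infinity}\label{sec:4}

\subsection{A Lorentz invariant Harnack inequality}
In this subsection $S\subsetneq\C$ is a domain with coordinate $\sigma=x+iy$, and $\delta(\sigma)={\rm dist}(\sigma,\partial S)$. We consider holomorphic maps $G\colon S\to\D$ and $Z=(h,T,g)\colon S\to\C^3$ such that
\begin{equation}\label{eq:setting}
Z'=e^\sigma(1,G,G^2),\qquad X=(h+\overline g,\ 2\Re T)\ \text{ is injective on }S.
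\end{equation}
Where $\delta>2\pi$, we compare consecutive sheets by means of
\[
V(\sigma)=Z(\sigma+2\pi i)-Z(\sigma),\qquad
\nu(\sigma)=\|V(\sigma)\|_{G(\sigma)},\qquad
k(\sigma)=\frac{\|V'(\sigma)\|_{G(\sigma)}}{\nu(\sigma)}.
\]
Injectivity gives $\nu>0$. These norms are taken after the boost which makes the tangent plane at $\sigma$ horizontal, so they are unaffected if this plane is nearly lightlike. By the Schwarz--Pick lemma, the derivative of $G$ has hyperbolic length at most $2/\delta$. Together with \eqref{eq:norms}, this gives
\begin{equation}\label{eq:lognu}
|\nabla\log\nu|\le k+2/\delta.
\end{equation}

\begin{lemma}\label{lem:harnack}
There is an absolute constant $C_0>2\pi$ such that $k\le C_0/\delta$ wherever $\delta\ge C_0$.
\end{lemma}

\begin{proof}
Otherwise there are data as in \eqref{eq:setting} and points $\sigma_n$ with $\delta_n=\delta(\sigma_n)\ge n$ and $k(\sigma_n)\delta_n\ge n$. We omit the index $n$ from the data. Let $\sigma_n^*$ maximize $(\delta_n/2-|\sigma-\sigma_n|)\,k(\sigma)$ on the disk $|\sigma-\sigma_n|\le\delta_n/2$. Put
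\[
k_n=k(\sigma_n^*),\qquad r_n=\tfrac12\big(\delta_n/2-|\sigma_n^*-\sigma_n|\big),\qquad a=G(\sigma_n^*).
\]
Then $k_nr_n\to\infty$ and $k_n\delta_n\to\infty$. On the disk $|\sigma-\sigma_n^*|\le r_n$ we have $k\le2k_n$ and $\delta\ge\delta_n/2$. Consider
\[
W_n(\zeta)=\frac{V_a(\sigma_n^*+\zeta/k_n)}{\nu(\sigma_n^*)}\qquad(|\zeta|\le k_nr_n),
\]
where $V_a=B_aVB_a^\top$. By \eqref{eq:norms} and \eqref{eq:lognu}, $\|W_n(\zeta)\|\le e^{3|\zeta|}$ for large $n$. So a subsequence converges to an entire map $W=(W^1,W^2,W^3)$ with $\|W'(0)\|=1$.

Let $u=(G-a)/(1-\overline aG)$. The Schwarz lemma gives $|u(\sigma)|\le2|\sigma-\sigma_n^*|/\delta_n$. Hence, for each fixed $A>0$,
\[
\eta=\max\{|u(\sigma)|\mid|\sigma-\sigma_n^*|\le A/k_n+2\pi+1\}\to0\qquad(n\to\infty).
\]
Write $\lambda=(1-|a|^2)e^\sigma$. For $|\sigma-\sigma_n^*|\le A/k_n$, formula \eqref{eq:boost} gives
\[
V_a'(\sigma)=\lambda\,\big(u(\sigma+2\pi i)-u(\sigma)\big)\big((-2\overline a,1,0)+O(\eta)\big).
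\]
All the error terms in this proof are uniform in $a\in\D$. It follows that $(W^2)'(0)\ne0$. Thus $\Re W^2$ is a non-constant harmonic function on $\C$, and it changes sign on some segment. Choose $A$ so that this segment lies in $|\zeta|\le A$, and let $\sigma=\sigma_n^*+\zeta/k_n$ run over its image.

The integral of $e^\sigma d\sigma$ over a vertical segment of length $2\pi$ vanishes. So \eqref{eq:boost} gives $\|V_a(\sigma)\|\le C\eta|\lambda|$. It also shows that the map
\[
\xi\mapsto\lambda^{-1}\big(f_a(\sigma+2\pi i+\xi)-f_a(\sigma+2\pi i)\big)\qquad(|\xi|\le1)
\]
differs from $e^\xi-1$ by $O(\eta)$ in the $C^1$ norm. Moreover, $|f_a(\sigma+2\pi i)-f_a(\sigma)|\le2\|V_a(\sigma)\|$. Hence for large $n$ there is a unique point $\sigma'=\sigma+2\pi i+\xi$ with $|\xi|\le1$ and $f_a(\sigma')=f_a(\sigma)$. It depends continuously on $\sigma$, and $|\xi|\le C\|V_a(\sigma)\|/|\lambda|$. Since $|dt_a|\le C\eta|\lambda||d\xi|$ on this disk, we obtain
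\[
\frac{t_a(\sigma')-t_a(\sigma)}{\nu(\sigma_n^*)}=2\Re W_n^2(\zeta)+O(\eta)\,\|W_n(\zeta)\|.
\]
For large $n$ the right-hand side changes sign on the segment. At a zero we have $X_a(\sigma')=X_a(\sigma)$ with $\sigma'\neq\sigma$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:mu}
Put $\mu=\log^+\nu+d(0,G)$ and $C_1=C_0+4$. Wherever $\delta\ge C_0$, we have
\[
|\nabla\mu|\le C_1/\delta,\qquad |G(\sigma+2\pi i)-G(\sigma)|\le e^{\mu-x},\qquad 1-|G|\ge e^{-\mu}.
\]
\end{corollary}

\begin{proof}
The first inequality follows from Lemma \ref{lem:harnack} and \eqref{eq:lognu}. For the second, $k\le1$ and \eqref{eq:norms} give
\[
e^x|G(\sigma+2\pi i)-G(\sigma)|\le\|V'\|\le e^{d(0,G)}k\nu\le e^\mu.
\]
The third follows from $1-|G|\ge e^{-d(0,G)}$.
\end{proof}

The definition of $\mu$ does not involve $\delta$. We may therefore estimate the same function $\mu$ by using different domains $S$.

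\subsection{The limit of the Gauss map}

\begin{lemma}\label{lem:cauchy}
Let $G$ be holomorphic near the half-strip $\{x\ge x_0,\ |y-y_0|\le\pi\}$, with $|G|\le1$. Suppose that, for some $K>0$ and $0<\varepsilon\le1/2$,
\[
|G(x+iy_0+i\pi)-G(x+iy_0-i\pi)|\le Ke^{-(1-\varepsilon)x}\qquad(x\ge x_0).
\]
Then there is $a\in\overline\D$ such that, with an absolute constant $C$,
\[
|G(\sigma)-a|\le C\big(e^{x_0-x}+K\varepsilon^{-1}e^{-(1-\varepsilon)x}\big)\qquad(x\ge x_0+1,\ |y-y_0|\le\pi/2).
\]
\end{lemma}

\begin{proof}
Regard $G$ as a function of $z=e^\sigma$ on the annulus $e^{x_0}\le|z|\le R$, slit along $\arg z=y_0\pm\pi$, and apply Cauchy's formula. Let $R\to\infty$ along a sequence for which the mean of $G$ over the outer circle converges, say to $a$. The outer circle contributes $a$ in the limit. The inner circle contributes at most $e^{x_0}/(|z|-e^{x_0})$. The two sides of the slit together contribute at most
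\[
\frac K{2\pi}\int_0^\infty\frac{\tau^{\varepsilon-1}\,d\tau}{\sqrt{\tau^2+|z|^2}}\le\frac K{\pi\varepsilon}\,|z|^{\varepsilon-1}.\qedhere
\]
\end{proof}

We return to our surface. \emph{Until the end of this section, we assume that $X$ is injective outside a compact set and that the rotation number is infinite.} Put $L=8C_1$, so that $L>4\pi$. After a rotation of $\C$ and a choice of the branch of $\theta$, we may assume $[-3L,3L]\subset I$. We normalize $h$ by $\gamma(0)=0$. Choose $R_0>\max_{|\theta|\le3L}|\gamma(\theta)|$ so that $X$ is injective on $\{|h|>R_0\}$.

We regard functions on $M$ as functions of $\sigma$ through \eqref{eq:Phi}. Then \eqref{eq:setting} holds on every domain on which $y\in I$ and $e^x>\max(R_0,|\gamma(y)|)$.

\begin{proposition}\label{prop:limit}
There is $a\in\D$ such that
\begin{equation}\label{eq:central}
\mu\le C+x/8,\qquad|G-a|\le Ce^{-7x/8}\qquad(x\ge\log R_0+L,\ |y|\le2\pi).
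\end{equation}
\end{proposition}

\begin{proof}
Take $S=\{x>\log R_0,\ |y|<3L\}$. On $\{x\ge\log R_0+L,\ |y|\le2L\}$ we have $\delta\ge L$, so $|\nabla\mu|\le1/8$ and $\mu\le C+x/8$ there. By Corollary \ref{cor:mu}, Lemma \ref{lem:cauchy} applies with $\varepsilon=1/8$ and any $|y_0|\le2\pi$. The constant $a$ is the limit of $G$ as $x\to\infty$. It is therefore the same for overlapping half-strips, and we obtain \eqref{eq:central}. Finally,
\[
1-|a|\ge 1-|G|-|G-a|\ge C^{-1}e^{-x/8}-Ce^{-7x/8},
\]
which is positive for large $x$.
\end{proof}

Thus the sheets near $\theta=0$ have a spacelike limit tangent plane. This is the point at which degeneration to a light cone is excluded.

\subsection{Growth of the boundary and of the time function}
Let $\ell(\theta)$ be the length of the arc of $\partial M$ between $q_0$ and $q_\theta$. Note that $|\gamma(\theta)|\le\ell(\theta)$.

\begin{proposition}\label{prop:length}
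We have $I=\R$ and $\ell(\theta)\le C(1+|\theta|)^N$, where $N=8(3C_1+2)$.
\end{proposition}

\begin{proof}
By completeness, $\ell\to\infty$ at both ends of $I$. So it is enough to prove the inequality on $I$. Suppose that it fails. Then there are $\theta_n\in I$ such that
\begin{equation}\label{eq:fail}
R_n=\ell(\theta_n)\to\infty,\qquad(1+|\theta_n|)^{3C_1+2}\le R_n^{1/8}.
\end{equation}
We treat the case $\theta_n>0$, the other case being the same. For large $n$ we have $\theta_n>3L$ and $R_n>R_0$. Put $\Theta=T-ah$, so that $d\Theta=(G-a)\,dh$. By \eqref{eq:bdry},
\begin{equation}\label{eq:lower}
|\Theta(q_{\theta_n})-\Theta(q_0)|\ge(1-|a|)R_n.
\end{equation}
We obtain a contradiction by showing that $\Theta(q_{\theta_n})=o(R_n)$.

Take $S=\{x>\log R_n,\ -3L<y<\theta_n\}$ and put $x_n=\log R_n+L$. For $x\ge x_n$ and $0\le y\le\theta_n-L$, join $x$ to $x+iy$ by the two segments which meet at $x+y/2+iy/2$. At the point of this path with real part $x+\tau$, we have $\delta\ge L+\tau$. Hence Corollary \ref{cor:mu} and \eqref{eq:central} give
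\[
\mu(x+iy)\le C+x/8+3C_1\log(1+y).
\]
Now add the differences $G(\sigma+2\pi i)-G(\sigma)$ over at most $\theta_n$ turns, starting from the region in \eqref{eq:central}. We obtain
\begin{equation}\label{eq:lateral}
|G-a|\le CR_n^{-7/8}(1+\theta_n)^{3C_1+1}\qquad(x_n\le x\le x_n+1,\ 0\le y\le\theta_n-L).
\end{equation}
Integrate $d\Theta$ along the real axis up to $x_n$, and then along $x=x_n$. By \eqref{eq:central}, \eqref{eq:fail} and \eqref{eq:lateral},
\begin{equation}\label{eq:quarter}
|\Theta(x_n+i(\theta_n-L))|\le CR_n^{1/4}.
\end{equation}

It remains to pass from this point to $q_{\theta_n}$. The bounded functions $G(\sigma+\log R_n+i\theta_n)$ on $\{x>0,\ -3L<y<0\}$ tend to $a$ on a rectangle, by \eqref{eq:lateral}. By Vitali's theorem they tend to $a$ locally uniformly. So $\Theta$ changes by $o(R_n)$ between the points corresponding to $L-iL$ and to $\sigma_*=\log10-i\pi/4$.

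Next consider the bounded functions
\[
G_n(z)=G\big(\iota_{\theta_n}(\gamma(\theta_n)+R_ne^{i\theta_n}z)\big)\qquad(\Re z>0).
\]
Passing to a subsequence, we may assume that $c_n=\gamma(\theta_n)e^{-i\theta_n}/R_n\in\overline\D$ converges. For $\sigma$ near $\sigma_*$, property (a) shows that $G(\sigma+\log R_n+i\theta_n)=G_n(e^\sigma-c_n)$. Thus $G_n\to a$ on a disk, and hence locally uniformly on the half-plane. By bounded convergence, $\Theta$ changes by $o(R_n)$ along the segment from $z=e^{\sigma_*}-c_n$ to $z=0$, which corresponds to $q_{\theta_n}$. Together with \eqref{eq:quarter}, this contradicts \eqref{eq:lower}.
\end{proof}

\begin{theorem}\label{thm:poly}
With $a$ as in Proposition \ref{prop:limit}, the function $T_a$ is a polynomial in the coordinate $w$ of Theorem \ref{thm:E}.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:length}, we can take $S=\{x>b(y)\}$, where $b(y)=N\log(1+|y|)+C_2$ and $C_2\ge1$ is large. Since $b$ is $N$-Lipschitz, $\delta\ge(x-b(y))/(N+1)$.

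Let $x\ge b(y)+(N+1)L$. Join $\sigma=x+iy$ to the point $b(0)+(N+1)L$ by the polygonal path through $x+|y|+iy$ and $x+|y|$. On this path $\delta\ge L$. The integral of $1/\delta$ is at most $C\log(2+|\sigma|)$ on the horizontal sides, and at most $N+1$ on the vertical side. By Corollary \ref{cor:mu}, there is $N_1$ such that
\[
|G(\sigma+2\pi i)-G(\sigma)|\le C(1+|\sigma|)^{N_1}e^{-x}.
\]
For any $y_0\in\R$ and $0<\varepsilon\le1/2$, Lemma \ref{lem:cauchy} therefore applies with
\[
x_0=b(|y_0|+\pi)+(N+1)L,\qquad K=C(|y_0|+1/\varepsilon)^{N_1}.
\]
The limit of $G$ is locally constant in $y_0$, so it always equals $a$. At the point $x+iy_0$ with $x\ge x_0+1$, we choose $\varepsilon=1/x$. For $x\le x_0+1$ we use $|G-a|\le2$. In both cases we find, for some $N_2$,
\begin{equation}\label{eq:decay}
|G-a|\le C(1+|\sigma|)^{N_2}e^{-x}\qquad\text{on }S.
\end{equation}

Consider the point of $M$ with normal coordinates $(\theta,\rho)$. If $\rho\ge C_3(1+|\theta|)^N$ with $C_3$ large, then by Proposition \ref{prop:length} and property (a) it equals $\Phi(\sigma)$ for some $\sigma\in S$ with $|y-\theta|\le\pi/4$ and $\rho/2\le e^x\le2\rho$. So \eqref{eq:decay} gives $|G-a|\le C(1+|\theta|+\log\rho)^{N_2}/\rho$ there. By \eqref{eq:boost}, we have $|dT_a|\le C|G-a||dh|$ on $M$. Integrate this from $q_0$ to $q_\theta$ along $\partial M$, and then along the normal ray. For some $N_3$ we obtain
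\[
|T_a|\le C(1+|\theta|+\log^+\rho)^{N_3}\qquad\text{on }M.
\]
By Theorem \ref{thm:E} (iii), $T_a$ has polynomial growth on $\overline\HH$. It is entire and its derivative is real on $\R$, so it has polynomial growth on $\C$. Liouville's theorem completes the proof.
\end{proof}

\section{Uniqueness}\label{sec:5}

\subsection{Proof of Theorem \ref{thm:1}}
By Proposition \ref{prop:proper}, we may assume condition (ii), and we use the function $E$ of Theorem \ref{thm:E}. We first reduce the problem to explicit data. Recall that a harmonic function on $\HH$ which is bounded below and vanishes continuously on $\R$ equals $cv$ for some $c\ge0$.

\begin{lemma}\label{lem:explicit}
After a Lorentz boost, $E(w)=p(w)e^{-ibw}$, where $b\ge0$ and $p$ is a polynomial without zeros in $\overline\HH$.
\end{lemma}

\begin{proof}
Suppose that the rotation number is infinite. By Theorem \ref{thm:poly}, after a boost $EE^*$ is a polynomial. Hence $E=pe^Q$ with $Q$ entire and $Q+Q^*$ constant. We may assume $\Re Q=0$ on $\R$. Since $|E^*/E|<1$ in $\HH$ and $|p^*/p|\to1$ at infinity, $\Re Q$ is bounded below in $\HH$. Thus $\Re Q=bv$ with $b\geq 0$, as required.

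Suppose that the rotation number is finite. The function $G$ is bounded in $\HH$, and holomorphic and unimodular on $\R$. So it is the product of $e^{icw}$, where $c\ge0$, and a Blaschke product. Each zero contributes $2\pi$ to the variation of $\arg G$ on $\R$, and this variation is infinite if $c>0$. Hence $G=E^*/E$ is rational, and $E=pe^Q$ with $Q'$ real on $\R$. By Theorem \ref{thm:E} (i), $\Im Q'$ is bounded above in $\HH$. So $Q'=-c_1w+c_2$ with $c_1\ge0$ and $c_2\in\R$. By completeness, $|E|^2$ is not integrable on either half of $\R$. Therefore $c_1=c_2=0$.
\end{proof}

Let $m$ be the degree of $p$. If $b>0$ and $m=0$, then $X$ is $\mathcal H$ up to a similarity and an affine change of $w$. If $b=0$, then $m\ge1$ because $G$ is not constant, and $m=1$ gives $\mathcal E$ in the same way. In the two remaining cases we find self-intersections outside every compact set.

\medskip\noindent
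{\bf The case $b>0$ and $m\ge1$.}
Let $w\to\infty$ in the sector $\pi/(8m)\le\arg w\le\pi/(2m)$. Then
\[
\frac{f(w+\xi)-f(w)}{h'(w)}\to\frac{e^{-2ib\xi}-1}{-2ib}
\]
locally in the $C^1$ norm with respect to $\xi$. The limit has a simple zero at $\xi=\pi/b$. So for large $|w|$ there is a point $w'=w+\pi/b+o(1)$, depending continuously on $w$, with $f(w')=f(w)$. If $c$ is the leading coefficient of $p$, then $T'=pp^*$ gives
\[
t(w')-t(w)=2|c|^2\Re\big(w^{2m}(\pi/b+o(1))\big).
\]
This is positive on the side $\arg w=\pi/(8m)$ and negative on the side $\arg w=\pi/(2m)$. Hence every large circle contains a point $w$ with $X(w')=X(w)$ and $w'\ne w$.

\medskip\noindent
{\bf The case $b=0$ and $m\ge2$.}
That these surfaces are not embedded is part of \cite[Theorem I]{FL}. We give a direct argument which locates the self-intersections. After a rotation of $\C$, the leading coefficient of $p$ is positive. Write $p=B+iA$ with real polynomials $A$ and $B$. All zeros of $p$ have negative imaginary part, so $\deg B=m$ and $\deg A=m-1$.

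In suitable affine coordinates of $\LL^3$, the map $X$ is $\Re\int(A^2,AB,B^2)\,dw$. Put $n=2m\ge4$. After rescaling each coordinate separately, $X(Rw)$ converges as $R\to\infty$, locally in the $C^1$ norm, to
\[
Y=(Y_1,Y_2,Y_3)=\Re\,(w^{n-1},w^n,w^{n+1}).
\]
This map satisfies
\begin{equation}\label{eq:Y}
Y_3=2\Re(w)\,Y_2-|w|^2\,Y_1.
\end{equation}
The Jacobian of $(Y_1,Y_2)$ is a non-zero multiple of $|w|^{2n-4}v$, and $(Y_1,Y_2)$ does not vanish on $\overline\HH\setminus\{0\}$. It maps each ray $\arg w=\alpha$ onto an orbit of the action $(Y_1,Y_2)\mapsto(\tau^{n-1}Y_1,\tau^nY_2)$, $\tau>0$. Hence this orbit turns strictly monotonically around the origin as $\alpha$ runs over $[0,\pi]$.

We have $Y_2=0$ exactly on the rays $\alpha_j=(2j-1)\pi/(2n)$, $1\le j\le n$, and there $Y_1=(-1)^{j-1}|w|^{n-1}\sin\alpha_j$. So one full turn is made between $\alpha_1$ and $\alpha_3$. For $w=e^{i\alpha}$ with $0\le\alpha\le\alpha_1$, let $w'\in\HH$ be the point one full turn further at which $(Y_1,Y_2)$ takes the same value. It depends continuously on $\alpha$.

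At $\alpha=0$, formula \eqref{eq:Y} gives
\[
Y_3(w')=1-|w'-1|^2<1=Y_3(w).
\]
At $\alpha=\alpha_1$ we have $|w'|<1$, because $\sin\alpha_3>\sin\alpha_1$ for $n\ge4$. So \eqref{eq:Y} gives
\[
Y_3(w')=-|w'|^2\sin\alpha_1>-\sin\alpha_1=Y_3(w).
\]
Thus $Y_3(w')-Y_3(w)$ changes sign on an arc $\alpha_0\le\alpha\le\alpha_1$ with $\alpha_0>0$. Along this compact arc, $(Y_1,Y_2)$ is a local diffeomorphism at both $w$ and $w'$. Therefore the continuous correspondence $w\mapsto w'$ and the change of sign persist for the rescalings of $X(Rw)$ when $R$ is large. This gives self-intersections outside every compact set, and completes the proof of Theorem \ref{thm:1}. \hfill$\square$

\medskip
Corollaries \ref{cor:FL} and \ref{cor:proper} follow, since $\mathcal H$ and $\mathcal E$ are proper and only $\mathcal H$ has infinite rotation number.

\subsection{Examples}
Let $p$ be any polynomial without zeros in $\overline\HH$, and let $b>0$. Then $E=pe^{-ibw}$ defines, by the formulas in Theorem \ref{thm:E} (ii), a simply connected maximal surface with connected folded boundary of infinite rotation number. It is weakly complete, since $|E|$ is bounded away from zero on $\overline\HH$. So the injectivity assumption in Theorem \ref{thm:1} cannot be omitted.

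The connectedness of the boundary cannot be omitted either. In real coordinates $z=z_1+iz_2$, the part $|z_1|\le\cosh z_2$ of Kobayashi's graph $t=z_1\tanh z_2$ (see \cite{K}) is properly embedded and simply connected. It is a maximal surface whose folded boundary has two components.

\begin{remark}
Properness entered only through Proposition \ref{prop:proper}. We do not know whether a weakly complete, injective maximal surface with connected folded boundary must be simply connected.
\end{remark}

\end{document}
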